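\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Theo}[Lemma]{Theorem}
\newtheorem{Prob}[Lemma]{Problem}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hall}{Hall}
\DeclareMathOperator{\supp}{supp}

\title{\vspace{-1cm}\hfill{\normalsize MSC 20D20}\\ \vspace{1cm}
\bfseries On the number of classes of $\pi$-Hall subgroups in subgroups of $\pi'$-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a finite group has $k\ge1$ conjugacy classes of $\pi$-Hall
subgroups, then each subgroup of $\pi'$-index has at most $2^{k-1}$ such classes,
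and that no subexponential bound exists, even for normal subgroups. We also prove
that the property $C_\pi$ passes to subnormal subgroups of index coprime to~$6$.
\end{abstract}

\section*{Introduction}

All groups in the paper are finite, $\pi$ is a set of primes, and $\pi'$ is its
complement. A subgroup is a {\it $\pi$-Hall subgroup} if its order is a
$\pi$-number and its index is a $\pi'$-number. We write $\Hall_\pi(G)$ for the set
of $\pi$-Hall subgroups of $G$ and $k_\pi(G)$ for the number of their conjugacy
classes. In the notation of P.~Hall \cite{Hall}, $G\in E_\pi$ means $k_\pi(G)\ge1$,
and $G\in C_\pi$ means $k_\pi(G)=1$. A subgroup $H$ is {\it pronormal} in $G$ if $H$
and $H^g$ are conjugate in $\langle H,H^g\rangle$ for all $g\in G$. Results that
depend on the classification of finite simple groups are marked (mod CFSG).

Vdovin and Revin \cite{Inherit,ConjCrit} proved that $HA\in C_\pi$ whenever
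$G\in C_\pi$, $H\in\Hall_\pi(G)$ and $A\unlhd G$. In particular, $C_\pi$ passes to
normal subgroups of $\pi'$-index. They conjectured that $HA$ can be replaced by any
overgroup of $H$, and confirmed this in \cite{Pron} by showing that the $\pi$-Hall
subgroups of a $C_\pi$-group are pronormal. Later they obtained a Frattini argument
for $E_\pi$-groups \cite{Frattini} and showed that every $E_\pi$-group has at least
one class of pronormal $\pi$-Hall subgroups \cite{ExPron}. The remaining classes
need not be pronormal \cite[Theorem~3]{Pron}, so they may split into several classes
of an overgroup, and the results just listed give no bound for this splitting. Our
main theorem gives such a bound and thereby removes the hypothesis $G\in C_\pi$.
For a prime $p$ put
$$c(p)=\frac{2^p+p-2}{p},$$
so that $c(3)=3$, $c(5)=7$, $c(7)=19$, $c(11)=187$.

\begin{Theo}\label{Main} {\em (mod CFSG)}
Let $G$ be an $E_\pi$-group, let $k=k_\pi(G)$, and let $M$ be a subgroup of
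$\pi'$-index in $G$. Then

$(1)$ $k_\pi(M)\le 2^{k-1}$.

\noindent If $\pi'\ne\varnothing$ and $p$ is the least prime in $\pi'$, then also

$(2)$ each class of $\pi$-Hall subgroups of $G$ contains at most $p^{(k-1)/c(p)}$
classes of $\pi$-Hall subgroups of $M$;

$(3)$ if $k\le c(p)$, then all $\pi$-Hall subgroups of $G$ are pronormal and
$k_\pi(M)\le k$.
\end{Theo}

\begin{Cor}\label{MainCor} {\em (mod CFSG)}
If $H\in\Hall_\pi(G)$ and $A\unlhd G$, then $k_\pi(HA)\le 2^{k_\pi(G)-1}$. If
$k_\pi(G)\le3$, then $H$ is pronormal in $G$ and $k_\pi(HA)\le k_\pi(G)$.
\end{Cor}

The theorems of \cite{Inherit,ConjCrit,Pron} on $C_\pi$-groups quoted above are the
case $k=1$. Example~1 shows that, for every odd prime $p$, equality can hold in (2)
with $k>1$ and the number $c(p)$ in (3) cannot be increased. It also gives equality
in (1) for $k=4$.

In the wreath products of that example $k_\pi(M)$ is at most $k_\pi(G)^2$, and one
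might expect a polynomial bound in general. This expectation is wrong.

\begin{Theo}\label{Lower}
Suppose that $2,3,5,7\in\pi$ and $11,23\notin\pi$. For every $n\ge0$ there are an
$E_\pi$-group $G_n$ and a normal subgroup $A_n$ of index $11^n$ in $G_n$ such that
$$k_\pi(G_n)\le 32212\,n+1\quad\text{and}\quad k_\pi(A_n)\ge 11^n.$$
\end{Theo}

Here $A_n=HA_n$ for each $H\in\Hall_\pi(G_n)$, so exponential growth occurs already
in the setting of Corollary~\ref{MainCor}. Since $p^{1/c(p)}\le3^{1/3}$ for all
primes $p$, the two theorems together determine the order of growth of the best
possible bound.

\begin{Cor}\label{Growth} {\em (mod CFSG)}
Let $F(k)$ be the largest value of $k_\pi(M)$ over all sets $\pi$, all groups $G$
with $k_\pi(G)\le k$, and all subgroups $M$ of $\pi'$-index in $G$. Then for $k\ge1$
$$11^{\lfloor (k-1)/32212\rfloor}\le F(k)\le\min\{2^{k-1},\ k\cdot3^{(k-1)/3}\}.$$
In particular, $\log F(k)=\Theta(k)$ as $k\to\infty$.
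\end{Cor}

For $C_\pi$-groups the condition on the index can be relaxed as well: only the
primes $2$ and $3$ can obstruct inheritance by a normal subgroup.

\begin{Theo}\label{Index} {\em (mod CFSG)}
Let $M$ be a subgroup of a $C_\pi$-group $G$ containing a $\pi$-Hall subgroup of
$G$, and let $A$ be a subnormal subgroup of $M$. If no prime from $\pi\cap\{2,3\}$
divides $|M:A|$, then $A\in C_\pi$.
\end{Theo}

When $2\notin\pi$ or $3\notin\pi$, this follows from \cite{Pron} and
\cite[Corollary~18]{ConjCrit}, so the new case is $2,3\in\pi$. Example~2 shows that
neither index $2$ nor index $3$ can be allowed in general.

We do not determine the best constant in the exponent in Corollary~\ref{Growth},
and Theorem~\ref{Lower} covers only some sets $\pi$. The following remains open.

\begin{Prob}
For which sets $\pi$ is $k_\pi(M)$ bounded by a polynomial in $k_\pi(G)$, for all
groups $G$ and all subgroups $M$ of $\pi'$-index in $G$?
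\end{Prob}

\section{Notations and preliminary results}

If $N\unlhd L$ and $L/N$ is a $\pi$-group, then $\mathscr X(L,N)$ denotes the set of
$L$-invariant conjugacy classes of $\pi$-Hall subgroups of $N$. The $N$-class of a
subgroup $U$ is written $U^N$. The first two lemmas collect known facts.

\begin{Lemma}\label{base}
Let $N$ be a normal subgroup of $G$.

$(1)$ If $H\in\Hall_\pi(G)$, then $H\cap N\in\Hall_\pi(N)$ and
$HN/N\in\Hall_\pi(G/N)$.

$(2)$ If $G/N$ is a $\pi$-group, then $H^G\mapsto(H\cap N)^N$ is a bijection from
the set of classes of $\pi$-Hall subgroups of $G$ onto $\mathscr X(G,N)$.

$(3)$ {\em (mod CFSG)} If $G\in E_\pi$, then every member of $\Hall_\pi(G/N)$ has
the form $HN/N$ with $H\in\Hall_\pi(G)$.
\end{Lemma}

\begin{proof}
For (1) see \cite[Lemma~1]{Hall}, and for (3) see \cite[Corollary~9]{ExCrit}. The
map in (2) is well defined because $G=HN$, and it is onto by
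\cite[Lemma~2.1(e)]{Number}. It is injective because two $\pi$-Hall subgroups
meeting $N$ in the same subgroup $U$ lie in the $\pi$-separable group $N_G(U)$ and
are conjugate there.
\end{proof}

\begin{Lemma}\label{simple} {\em (mod CFSG)}
Let $S$ be a nonabelian simple group and $S\le B\le\Aut(S)$.

$(1)$ {\em (\cite{PronSimple} for $B=S$, \cite{Nesterov} in general)} The Hall
subgroups of $B$ are pronormal in $B$.

$(2)$ {\em (\cite[Theorem~1.1]{Number})} The number of classes $(K\cap S)^S$ with
$K\in\Hall_\pi(B)$ belongs to $\{0,1,2,3,4,9\}$.

$(3)$ {\em (\cite[Theorem~A]{Gross})} If $2\notin\pi$, then every $E_\pi$-group is
a $C_\pi$-group.
\end{Lemma}

The value $9$ in (2) is absent from the earlier count in \cite{Inherit}; we use the
corrected list of \cite{Number}.

\medskip
\noindent{\bf Example 1.} Let $p$ be an odd prime. We first choose a set $\pi$ with
$p=\min\pi'$ and a group $S$ with $k_\pi(S)=2$. For $p=3$ take $\pi=\{2,7\}$ and
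$S={}^2G_2(27)$; the two classes consist of groups $2^3{:}7$ and $2\times D_{28}$
(see \cite{Atlas} and \cite[Theorem~1.1(b)]{Number}). For $p\ge5$ let $\pi$ be the
set of primes less than $p$. Take $S=\PSL_2(q)$, where $q>p$ is a prime such that
$q\equiv7\pmod{144}$ and $q\equiv2\pmod r$ for all primes $r$ with $5\le r<p$. The
$\pi$-part of $|S|$ is $24$, and by Dickson's list the subgroups of order $24$ form
two classes of groups $\Sym_4$.

Following \cite[Example~1.2]{Number} and \cite[Theorem~3]{Pron}, let
$G=S\wr\mathbb Z_p$ and let $M$ be its base group. Then $k_\pi(M)=2^p$. The group
$\mathbb Z_p$ fixes two of these classes and permutes the others in orbits of length
$p$, whence $k_\pi(G)=c(p)+1$. So equality holds in Theorem~\ref{Main}(2), and both
conclusions of Theorem~\ref{Main}(3) fail. For $p=3$ we get $k_\pi(G)=4$ and
$k_\pi(M)=2^3$.

\medskip
\noindent{\bf Example 2.} For $\pi=\{2,3\}$ the group $\GL_5(2)$ is not in $C_\pi$,
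but it has index $2$ in a $C_\pi$-group \cite[Example~2]{Inherit}. Now let
$\pi=\{2,3,5,7\}$ and $S=\mathrm P\Omega_8^+(173)$. The $\pi$-part of $|S|$ is
$2^{12}\cdot3^5\cdot5^2\cdot7$. By the description of Hall subgroups of orthogonal
groups in \cite{Number}, the $\pi$-Hall subgroups of $S$ are isomorphic to
$\Omega_8^+(2)$ and form four classes, which $\mathrm{Out}(S)\simeq\Sym_4$ permutes
naturally. A triality automorphism fixes exactly one class. By Lemma~\ref{base}(2)
the corresponding extension $S.3$ is in $C_\pi$, although $S$ is not.

\medskip
The first part of the next lemma is contained in the proof of
\cite[Theorem~2]{Pron}.

\begin{Lemma}\label{minimal} {\em (mod CFSG)}
Let $N$ be a minimal normal subgroup of $G$.

$(1)$ Every $H\in\Hall_\pi(G)$ is pronormal in $HN$.

$(2)$ If $M$ has $\pi'$-index in $G$, then two $\pi$-Hall subgroups of $M$ that are
conjugate in $MN$ are conjugate in $M$.
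\end{Lemma}

\begin{proof}
(1) The subgroup $H\cap N$ is pronormal in $N$. This is clear for abelian $N$.
Otherwise $H\cap N$ is a direct product of Hall subgroups of the simple factors of
$N$, and Lemma~\ref{simple}(1) applies to each factor. Let $x\in N$ and
$J=\langle H,H^x\rangle$. Then $H\cap N$ and $H^x\cap N$ are conjugate in $J\cap N$,
and $J/(J\cap N)$ is a $\pi$-group. By Lemma~\ref{base}(2), $H$ and $H^x$ are
conjugate in $J$.

(2) Let $H,K\in\Hall_\pi(M)$ and $K=H^{mx}$ with $m\in M$, $x\in N$. By (1), $H^m$
and $K$ are conjugate in $\langle H^m,K\rangle\le M$.
\end{proof}

For $N\unlhd G$ and $L/N\in\Hall_\pi(G/N)$, let $w(L)$ be the number of orbits of
$N_G(L)$ on $\mathscr X(L,N)$.

\begin{Lemma}\label{sum} {\em (mod CFSG)}
Let $N$ be a normal subgroup of an $E_\pi$-group $G$. Then $k_\pi(G)=\sum w(L)$,
where $L/N$ runs over representatives of the classes of $\pi$-Hall subgroups of
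$G/N$. For each such $L$,
$$\bigl(k_\pi(G/N)-1\bigr)+\bigl(w(L)-1\bigr)\le k_\pi(G)-1.$$
\end{Lemma}

\begin{proof}
Each $\pi$-Hall subgroup of $G$ has a conjugate in exactly one of the chosen
subgroups $L$. If $H$ and $H^g$ both lie in $L$, then $L=HN=H^gN$, so $g\in N_G(L)$.
The formula now follows from Lemma~\ref{base}(2). The sum has $k_\pi(G/N)$ terms,
all positive by Lemma~\ref{base}(3), and this gives the inequality.
\end{proof}

Statement (1) below is essentially \cite[Lemmas~15 and~16]{ConjCrit}.

\begin{Lemma}\label{product}
Let $N\unlhd L$, where $N$ is a direct product of nonabelian simple groups and $L/N$
is a $\pi$-group. Let $\Lambda$ be the set of $L$-orbits on the simple factors of
$N$. For $\lambda\in\Lambda$ let $N_\lambda$ be the product of the factors in
$\lambda$, and let $\mathscr X_\lambda$ be the set of $L$-invariant classes of
$\pi$-Hall subgroups of $N_\lambda$.

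$(1)$ We have $\mathscr X(L,N)=\prod_\lambda\mathscr X_\lambda$. For $S\in\lambda$,
intersection with $S$ is a bijection from $\mathscr X_\lambda$ onto the set of
$N_L(S)$-invariant classes of $\pi$-Hall subgroups of $S$.

$(2)$ {\em (mod CFSG)} If $N$ and $L$ are normal in a group $R$ and $R/L$ is a
$\pi'$-group, then the stabilizer of $\lambda$ in $R$ acts trivially on
$\mathscr X_\lambda$.
\end{Lemma}

\begin{proof}
(1) A class of $\pi$-Hall subgroups of $N$ amounts to a choice of one class in each
simple factor, and it is $L$-invariant exactly when this choice is $L$-equivariant.
An equivariant choice on an orbit $\lambda$ is determined by its value at $S$, and
this value can be any $N_L(S)$-invariant class.

(2) The stabilizer of $\lambda$ is $LN_R(S)$. So it suffices to show that $N_R(S)$
fixes every $N_L(S)$-invariant class $\mathscr K$ of $\pi$-Hall subgroups of $S$.
Let $B$ and $B_0$ be the images of $N_R(S)$ and $N_L(S)$ in $\Aut(S)$. Then
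$S\le B_0\unlhd B$, the group $B_0/S$ is a $\pi$-group, and $B/B_0$ is a
$\pi'$-group. By Lemma~\ref{base}(2), $\mathscr K=(K\cap S)^S$ for some
$K\in\Hall_\pi(B_0)=\Hall_\pi(B)$. For $b\in B$, Lemma~\ref{simple}(1) shows that $K$
and $K^b$ are conjugate in $\langle K,K^b\rangle\le B_0$. Hence
$\mathscr K^b=\mathscr K$.
\end{proof}

For a permutation group $W$ on a set $\Lambda$, let $s(W)$ be the number of its
orbits on the set of all subsets of $\Lambda$.

\begin{Lemma}\label{perm}
Let $p$ be an odd prime and $\beta=p^{1/c(p)}$. If $W$ is a permutation group whose
order has no prime divisor less than $p$, then $|W|\le\beta^{s(W)-1}$.
\end{Lemma}

\begin{proof}
We use induction on the degree $n$, and may assume $W\ne1$. Put $s=s(W)$. Subsets of
different sizes lie in different orbits, so $s\ge n+1$.

If $W$ is intransitive, split the set into two nonempty invariant parts. Let
$W_1,W_2$ be the induced groups and $s_i=s(W_i)$. Then $|W|\le|W_1||W_2|$ and
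$s-1\ge s_1s_2-1\ge(s_1-1)+(s_2-1)$, so induction applies.

Let $W$ be transitive with a nontrivial system of $m$ blocks. Then
$W\le W_1\wr W_2$, where $W_1$ is induced on a block by its stabilizer and $W_2$ is
induced on the set of blocks. Put $s_i=s(W_i)$. As $n$ is odd, $s_1\ge4$ and
$s_2\ge m+1\ge4$. The orbits of $W_1\wr W_2$ on subsets correspond to the orbits of
$W_2$ on colourings of the blocks with $s_1$ colours. Counting only colourings that
use one or two colours, we get $s\ge s_1+\binom{s_1}{2}(s_2-2)$. Therefore
$$s-1\ge(s_1-1)(s_2-1)+(s_1-1)(s_2-2)\ge m(s_1-1)+(s_2-1).$$
Since $|W|\le|W_1|^m|W_2|$, induction applies again.

Finally, let $W$ be primitive. It has odd order and so is solvable. Hence $n=r^d$ for
a prime $r\ge p$, and a point stabilizer $W_0$ is an irreducible subgroup of
$\GL_d(r)$. If $W_0=1$, then $|W|=n=r$ and $s-1=c(r)$. The claim follows because
$r^{1/c(r)}$ decreases as the odd prime $r$ grows.

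Assume $W_0\ne1$. Then $n\ge2p+1$: either $n\ge p^2$, or $d=1$ and $|W_0|$ is an odd
divisor of $n-1$. The group $\GL_2(3)$ has no irreducible subgroup of odd order, so
there are only two cases with $n<13$. In the first, $n=7$, $|W|=21$, $p=3$, $s=12$,
and $21<3^{11/3}$. In the second, $n=11$, $|W|=55$, $p\le5$, $s\ge2^{11}/55>37$, and
$55<5^{36/7}\le\beta^{s-1}$.

For $n\ge13$ we have $|W|\le2^{n/2}$. Indeed, if $d=1$, then
$|W|<n^2/2\le2^{n/2}$. If $n=25,27,49$, then the odd part of $n|\GL_d(r)|$ is $375$,
$9477$, $3087$ respectively. If $n\ge81$, then
$|W|\le n^{d+1}\le n^{1+\log_3n}\le2^{n/2}$. It follows that
$s\ge2^n/|W|\ge2^{n/2}$, so $s\ge|W|$ and $s\ge2^p$. As $\log_2x/(x-1)$ is
decreasing for $x>1$,
$$\frac{\log_2|W|}{s-1}\le\frac{\log_2s}{s-1}\le\frac{p}{2^p-1}
\le\frac{p\log_2p}{2^p+p-2}=\log_2\beta.$$
This completes the proof.
\end{proof}

\begin{Lemma}\label{key} {\em (mod CFSG)}
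Let $N$ be a minimal normal subgroup of $G$, let $H\in\Hall_\pi(G)$ and $L=HN$.

$(1)$ $|\mathscr X(L,N)|\le2^{w(L)-1}$.

$(2)$ If $p=\min\pi'$ is odd, then $N_G(L)$ induces on $\mathscr X(L,N)$ a
$\pi'$-group of order at most $p^{(w(L)-1)/c(p)}$.
\end{Lemma}

\begin{proof}
If $N$ is abelian, then $|\mathscr X(L,N)|=1$ and there is nothing to prove.
Otherwise we apply Lemma~\ref{product} with $R=N_G(L)$. Put
$k_\lambda=|\mathscr X_\lambda|\ge1$. In each $R$-orbit on $\Lambda$ choose one
$\lambda$, number the elements of $\mathscr X_\lambda$ by $0,\dots,k_\lambda-1$, and
carry this numbering over to the rest of the orbit by elements of $R$. By
Lemma~\ref{product}(2) the result does not depend on the elements used. Thus
$\mathscr X(L,N)$ is identified with the set of functions
$x\colon\Lambda\to\mathbb Z$ such that $0\le x(\lambda)<k_\lambda$, and $R$ acts on
these functions by permuting the arguments.

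The sum $\sum_\lambda x(\lambda)$ is constant on $R$-orbits and takes every integer
value from $0$ to $\sum_\lambda(k_\lambda-1)$. Hence
$$|\mathscr X(L,N)|=\prod_\lambda k_\lambda\le2^{\sum_\lambda(k_\lambda-1)}
\le2^{w(L)-1}.$$

The action of $R$ on the functions factors through the $\pi'$-group $W$ induced by
$R/L$ on $\Lambda_0=\{\lambda\mid k_\lambda\ge2\}$. The characteristic functions of
the subsets of $\Lambda_0$ form an invariant part of $\mathscr X(L,N)$. So
$s(W)\le w(L)$, and (2) follows from Lemma~\ref{perm}.
\end{proof}

\section{Proof of Theorem \ref{Main}}

If $2\notin\pi$, then all three statements follow from Lemma~\ref{simple}(3). So let
$2\in\pi$. We use induction on $|G|$ and may assume $G\ne1$. Let $N$ be a minimal
normal subgroup of $G$ and $\bar k=k_\pi(G/N)$. Note that
$\Hall_\pi(M)\subseteq\Hall_\pi(G)$. By Lemma~\ref{minimal}(2), distinct classes of
$\pi$-Hall subgroups of $M$ lie in distinct classes of $MN$. Hence in proving (1)
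and (2) we may assume that $N\le M$.

\smallskip
(1) By induction $k_\pi(M/N)\le2^{\bar k-1}$. If $H\in\Hall_\pi(M)$ and $L=HN$, then
Lemmas \ref{base}(2), \ref{key}(1) and \ref{sum} give
$$k_\pi(L)=|\mathscr X(L,N)|\le2^{w(L)-1}\le2^{k-\bar k}.$$
Up to conjugacy in $M$ there are at most $k_\pi(M/N)$ such subgroups $L$. Therefore
$k_\pi(M)\le2^{\bar k-1}\cdot2^{k-\bar k}=2^{k-1}$.

\smallskip
(2) Put $\beta=p^{1/c(p)}$. Fix $H\in\Hall_\pi(G)$, let $L=HN$, and let $W$ be the
group induced by $N_G(L)$ on $\mathscr X(L,N)$. By Lemmas \ref{key}(2) and
\ref{sum}, $|W|\le\beta^{k-\bar k}$. By induction, the $G$-conjugates of $L$ lying in
$M$ form at most $\beta^{\bar k-1}$ classes of $M$. Let $L^g$ represent one of these
classes. If $H^x\le L^g$, then $L^x=L^g$ and $x\in N_G(L)g$. So by
Lemma~\ref{base}(2) the $G$-conjugates of $H$ lying in $L^g$ form at most $|W|$
classes of $L^g$. Thus the $G$-conjugates of $H$ lying in $M$ form at most
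$\beta^{\bar k-1}|W|\le\beta^{k-1}$ classes of $M$.

\smallskip
(3) Keep the notation of (2). Now $|W|\le\beta^{k-1}<p$, and $W$ is a $\pi'$-group,
so $W=1$. Let $g\in G$ and $J=\langle H,H^g\rangle$. Since $\bar k\le k$, the
subgroup $L/N$ is pronormal in $G/N$ by induction. Hence $gy\in N_G(L)$ for some
$y\in J$. As $W=1$, Lemma~\ref{base}(2) shows that $H$ and $H^{gy}$ are conjugate in
$L$. By Lemma~\ref{minimal}(1) they are conjugate in
$\langle H,H^{gy}\rangle\le J$. Thus $H$ is pronormal in $G$. In particular,
$\pi$-Hall subgroups of $M$ that are conjugate in $G$ are conjugate in $M$, and
$k_\pi(M)\le k$. \qed

\section{Proof of Theorem \ref{Lower}}

In this section $2,3,5,7\in\pi$ and $11,23\notin\pi$. We build a tower of
extensions. At each step all classes of $\pi$-Hall subgroups, with at most two
exceptions, lift to exactly one class, while a quotient of order $11^n$ grows by a
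factor of $11$. The exceptional classes are singled out by a monomial representation.

By a {\it signed module} of a group $G$ we mean a finite-dimensional right
$\mathbb RG$-module $V$ with a fixed basis $(e_\omega)_{\omega\in\Omega}$ which $G$
permutes up to signs. Then $G$ acts on the {\it index set} $\Omega$, and every vector
$v$ has a support $\supp v\subseteq\Omega$. Direct sums, tensor products and induced
modules of signed modules are signed modules with the obvious bases. For $H\le G$ we
write $V^H$ for the space of $H$-fixed vectors. If $\dim V^H=1$, then $V^H$ is
spanned by a vector with coordinates in $\{0,1,-1\}$ whose support is a single
$H$-orbit.

Let $T=\PSL_2(23)$, of order $6072=24\cdot11\cdot23$. Its $\pi$-Hall subgroups are
maximal and form three classes \cite{Atlas}. One class consists of dihedral groups.
The other two consist of groups $\Sym_4$ and are fused in $\PGL_2(23)$. Let $T_0$ be
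a dihedral subgroup of order $24$. Its normalizer in $\PGL_2(23)$ is dihedral of
order $48$ and so contains an involution $\delta\notin T$. Choose
$T_1\simeq\Sym_4$ in $T$ and put $T_{-1}=T_1^\delta$.

Let $Y=T\wr\Sym_7$ and $\widehat Y=Y\rtimes\langle\delta\rangle$, where $\delta$ acts
on all seven copies of $T$ at once and centralizes $\Sym_7$. For $a\in\{0,1,-1\}$
put $U_a=T_a\wr\Sym_7$. Then $U_a^\delta=U_{-a}$. By Lemma~\ref{base}(2), $Y$ has
exactly three classes of $\pi$-Hall subgroups, represented by the $U_a$. Each $U_a$
is maximal in $Y$, because the product action of $Y$ on its cosets is primitive
\cite[Lemma~2.7A]{DM}.

\begin{Lemma}\label{modules}
There are signed $\widehat Y$-modules $E_0,E_1$ and nonzero vectors $v_0\in E_0$ and
$v_1,v_{-1}\in E_1$ such that, for $E=E_0\oplus E_1$ and each $a\in\{0,1,-1\}$,

{\rm (a)} $E^{U_a}=\mathbb Rv_a$;

{\rm (b)} $v_a\delta=v_{-a}$;

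{\rm (c)} the stabilizer of the set $\supp v_a$ in $Y$ is $U_a$.
\end{Lemma}

\begin{proof}
{\it The module $E_1$.} Let $Q$ be the exterior square of the permutation module of
$\PGL_2(23)$ on the $24$ points of the projective line. It is a signed module indexed
by the pairs of points. A point stabilizer in $T$ has order $253$, so $T_a$ is
regular on the line. The $T_a$-orbits on pairs therefore correspond to the sets
$\{u,u^{-1}\}$ with $1\ne u\in T_a$, and such an orbit supports a nonzero fixed
vector exactly when $u^2\ne1$. As $T_0$ has $13$ involutions and $\Sym_4$ has $9$,
$$\dim Q^{T_0}=5,\qquad\dim Q^{T_{\pm1}}=7.$$
Let $E_1=Q^{\otimes7}$. Here $T^7$ acts factorwise, $\delta$ acts on all factors, and
a permutation from $\Sym_7$ permutes the factors and multiplies by its sign. Then
$E_1^{U_a}$ is the space of skew-symmetric tensors in $(Q^{T_a})^{\otimes7}$. Its
dimension is $0$ for $a=0$ and $1$ for $a=\pm1$.

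{\it The module $E_0$.} Let $P$ have basis $(e_t)_{t\in T}$, and let $\tau$ generate
$\Sym_2$. The rules
$$e_t(x,y)=e_{x^{-1}ty},\qquad e_t\tau=-e_{t^{-1}},\qquad e_t\delta=e_{t^\delta}$$
make $P$ a signed module of $(T\wr\Sym_2)\rtimes\langle\delta\rangle$. The trace of
$(x,y)$ is the number of $t$ with $x^t=y$. The trace of $(x,y)\tau$ is minus the
number of $t$ with $(ty)^2=xy$. Hence the fixed space $P_a$ of $T_a\wr\Sym_2$ has
dimension
$$\frac{1}{2\cdot24^2}\Bigl(\sum_{\mathscr C}|\mathscr C\cap T_a|^2\,
\frac{|T|}{|\mathscr C|}-24\,\bigl|\{t\in T\mid t^2\in T_a\}\bigr|\Bigr),$$
where $\mathscr C$ runs over the conjugacy classes of $T$.

The $253$ involutions of $T$ form one class, with centralizers of order $24$. An
element of order $3$, $4$, $6$ or $12$ has a cyclic centralizer of order $12$, and
its only conjugates in this centralizer are itself and its inverse. So the sum over
$\mathscr C$ equals
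\begin{align*}
6072+13^2\cdot24+5\cdot2^2\cdot12&=10368&&\text{for }a=0,\\
6072+9^2\cdot24+8^2\cdot12+6^2\cdot12&=9216&&\text{for }a=\pm1.
\end{align*}
In $T$ the identity has $254$ square roots, an element of order $2$, $3$ or $6$ has
two, and an element of order $4$ or $12$ has none. Each $T_a$ contains $17$ elements
of order $2$, $3$ or $6$, so there are $288$ elements $t$ with $t^2\in T_a$. We obtain
$$\dim P_0=3,\qquad\dim P_{\pm1}=2.$$

Let $B=\bigl(T^7\rtimes(\Sym_2\wr\Sym_3)\bigr)\langle\delta\rangle$ be the stabilizer
in $\widehat Y$ of the partition $\{1,2\},\{3,4\},\{5,6\},\{7\}$. It acts on
$P^{\otimes3}$ as follows. The three copies of $T\wr\Sym_2$ act factorwise, the
seventh copy of $T$ acts trivially, $\delta$ acts on all factors, and a permutation
from $\Sym_3$ permutes the factors and multiplies by its sign in $\Sym_3$. Let $E_0$
be the induced $\widehat Y$-module. Since $\widehat Y=BU_a$, Mackey's formula
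identifies $E_0^{U_a}$ with $(P^{\otimes3})^{B\cap U_a}$, the space of
skew-symmetric tensors in $P_a^{\otimes3}$. Its dimension is $1$ for $a=0$ and $0$
for $a=\pm1$.

{\it The vectors.} Let $v_0$ span $E_0^{U_0}$, let $v_1$ span $E_1^{U_1}$, and put
$v_{-1}=v_1\delta$. Then (a) holds. As $\delta$ normalizes $U_0$, we have
$v_0\delta=\pm v_0$. If the sign is minus, we multiply $E_0$ by the nontrivial
character of $\widehat Y/Y$. This gives (b).

An element of order $23$ in the first copy of $T$ fixes no index of $Q^{\otimes7}$
and no index of $P^{\otimes3}$. Every Sylow $23$-subgroup of $Y$ contains such an
element, and every index of $E_0$ is a $\widehat Y$-translate of an index of
$P^{\otimes3}$. So a Sylow $23$-subgroup of $Y$ fixes no index of $E$. The set
$\supp v_a$ is a $U_a$-orbit, so its size is coprime to $23$ and it cannot be
$Y$-invariant. Now (c) follows from the maximality of $U_a$.
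\end{proof}

Let $V$ be a signed $G$-module. Call $H\in\Hall_\pi(G)$ {\it active} if $V^H\ne0$.
Call the pair $(G,V)$ {\it admissible} if

(i) the active subgroups form one or two conjugacy classes;

(ii) for each active $H$, the space $V^H$ is spanned by one vector, and the
stabilizer in $G$ of the support of this vector is $H$.

From an admissible pair $(G,V)$ we construct a new pair $(G^*,V^*)$. Let $C$ be a
cyclic group of order $11$ and $K=G\times C$. If $\Omega$ is the index set of $V$,
then $V\otimes\mathbb RC$ is a signed $K$-module with index set
$\Delta=\Omega\times C$. Identifying the sign $-1$ with $\delta$, we regard this
module as a homomorphism
$$K\to\langle\delta\rangle\wr\Sym(\Delta)\le\widehat Y\wr\Sym(\Delta).$$
Through it $K$ acts on the direct power $N=Y^\Delta$, and we put
$$G^*=N\rtimes K.$$
The resulting homomorphism $G^*\to\widehat Y\wr\Sym(\Delta)$ makes the tensor power
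$E^{\otimes\Delta}$ a signed $G^*$-module; here $\Sym(\Delta)$ permutes the tensor
factors without any sign.

Let $\mathscr F$ be the set of vectors $f\in V\otimes\mathbb RC$ whose coordinates
$f(\omega)$, $\omega\in\Delta$, all lie in $\{0,1,-1\}$. For $f\in\mathscr F$ and
$\Gamma\subseteq\Delta$ put
$$U_f=\prod_{\omega\in\Delta}U_{f(\omega)},\qquad
v_f=\bigotimes_{\omega\in\Delta}v_{f(\omega)},\qquad
E_\Gamma=\bigotimes_{\omega\in\Delta}E_{\chi_\Gamma(\omega)},$$
where $\chi_\Gamma$ is the characteristic function of $\Gamma$. Then
$E^{\otimes\Delta}=\bigoplus_\Gamma E_\Gamma$. The summands have disjoint index sets,
they are $N$-invariant, and $E_\Gamma g=E_{\Gamma g}$ for $g\in K$.

Fix an active subgroup $J$ of $G$ and a vector $u$ with coordinates in $\{0,1,-1\}$
that spans $V^J$. Let $\Gamma_0=\supp u\times\{1\}$. By (ii), the stabilizer of
$\Gamma_0$ in $K$ is $J$. Define the signed $G^*$-module
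$$V^*=\bigoplus_{\Gamma}E_\Gamma,\quad\text{where $\Gamma$ runs over the $K$-orbit of }
\Gamma_0.$$
We verify the properties of $(G^*,V^*)$ in several steps. By
Lemma~\ref{modules}(a),(b) and the equality $U_a^\delta=U_{-a}$,

\smallskip
{\it $(1)$ $U_f^{\,g}=U_{fg}$ and $v_fg=v_{fg}$ for $g\in K$. The fixed space of $U_f$
in $E^{\otimes\Delta}$ is $\mathbb Rv_f$, and $v_f\in E_{\supp f}$.}

\smallskip
{\it $(2)$ Up to conjugacy, the $\pi$-Hall subgroups of $G^*$ are the groups $U_fH$,
where $H\in\Hall_\pi(G)$ and $f\in\mathscr F$ is fixed by $H$.}
\smallskip

By (1) these products are subgroups, and they have the required order. Conversely,
let $D\in\Hall_\pi(G^*)$. Then $DN=HN$ for some $H\in\Hall_\pi(K)=\Hall_\pi(G)$. The
subgroup $D\cap N$ is conjugate in $N$ to $U_f$ for exactly one $f\in\mathscr F$. Its
$N$-class is $H$-invariant, so $H$ fixes $f$. By Lemma~\ref{base}(2) applied to $HN$,
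the subgroups $D$ and $U_fH$ are conjugate.

\smallskip
{\it $(3)$ $k_\pi(G^*)\le k_\pi(G)+32212$.}
\smallskip

In (2) it suffices to take one $H$ from each class of $G$, and $f$ must lie in
$V^H\otimes\mathbb RC$. If $H$ is not active, then $f=0$. If $H$ is active, then the
possible $f$ correspond to the functions $C\to\{0,1,-1\}$. The group $C$ centralizes
$H$ and has $(3^{11}+10\cdot3)/11=16107$ orbits on these functions. By (i) the number
of classes grows by at most $2\cdot16106=32212$.

\smallskip
{\it $(4)$ Up to conjugacy, the active subgroups for $(G^*,V^*)$ are the groups
$U_fJ$ with $f=\pm u\otimes1$. The fixed space of such a group in $V^*$ is
$\mathbb Rv_f$.}
\smallskip

By (1), the fixed space of a subgroup $U_fH$ from (2) in $E^{\otimes\Delta}$ is
$\mathbb Rv_f$. So $U_fH$ is active exactly when $\supp f$ lies in the $K$-orbit of
$\Gamma_0$. In that case, after conjugation by an element of $K$, we have
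$\supp f=\Gamma_0$. Then $H$ stabilizes $\Gamma_0$, so $H\le J$, and $H=J$ because
both are $\pi$-Hall subgroups. Hence $f\in V^J\otimes\mathbb RC$, which forces
$f=\pm u\otimes1$.

\smallskip
{\it $(5)$ The pair $(G^*,V^*)$ is admissible.}
\smallskip

By (4) it remains to find the stabilizer of $\supp v_f$ for $f=\pm u\otimes1$. It
contains $U_fJ$. Let $xg$ belong to it, where $x\in N$ and $g\in K$. Since
$v_f\in E_{\Gamma_0}$, the element $g$ stabilizes $\Gamma_0$. Thus $g\in J$ and $g$
fixes $v_f$. Therefore $x$ stabilizes the Cartesian product
$\supp v_f=\prod_\omega\supp v_{f(\omega)}$, and so each coordinate of $x$ stabilizes
the corresponding factor. By Lemma~\ref{modules}(c), $x\in U_f$.

\smallskip
Now start from the admissible pair $(G_0,V_0)=(1,\mathbb R)$ and put
$(G_{n+1},V_{n+1})=(G_n^*,V_n^*)$. By (3) and (5), $1\le k_\pi(G_n)\le32212\,n+1$.
Since $G_{n+1}$ maps onto $G_n\times C$, the group $G_n$ has a normal subgroup $A_n$
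with $G_n/A_n\simeq C^n$. Let $H$ be an active subgroup of $G_n$. Then $H\le A_n$,
because $11\notin\pi$. The normalizer of $H$ preserves $V_n^H$, so $N_{G_n}(H)=H$ by
(ii). Consequently the class of $H$ in $G_n$ splits into
$$|G_n:A_nN_{G_n}(H)|=11^n$$
classes of $\pi$-Hall subgroups of $A_n$. \qed

\section{Proof of Theorem \ref{Index}}

By Lemma~\ref{base}(1), every subnormal subgroup of $M$ is in $E_\pi$. So by
Lemma~\ref{simple}(3) we may assume that $2\in\pi$. Then $|M:A|$ is odd, and by the
Odd Order Theorem there is a subnormal series from $A$ to $M$ with factors of prime
order. Theorem~\ref{Main} with $k=1$ shows that $M\in C_\pi$ and that $C_\pi$ passes
down each step whose index is in $\pi'$. It remains to prove the following.

\smallskip
{\it If $G\in C_\pi$ and $A$ is a normal subgroup of prime index $r$, where $r\in\pi$
and $r\ge5$, then $A\in C_\pi$.}
\smallskip

We use induction on $|G|$ and may assume $A\ne1$. Let $N\le A$ be a minimal normal
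subgroup of $G$. By Lemma~\ref{sum} we have $G/N\in C_\pi$, so $A/N\in C_\pi$ by
induction. Take $H\in\Hall_\pi(G)$ and put $L=HN$ and $L_0=L\cap A$. Then $L_0$ is
normal of index $r$ in $L$, and $L_0/N\in\Hall_\pi(A/N)$. By Lemma~\ref{sum} applied
to $A$, it suffices to show that $|\mathscr X(L_0,N)|=1$. This is clear if $N$ is
abelian.

Let $N$ be nonabelian, and let $S$ be any of its simple factors. Since $G\in C_\pi$,
Lemmas \ref{sum} and \ref{key}(1) give $|\mathscr X(L,N)|=1$. So by
Lemma~\ref{product}(1) exactly one class of $\pi$-Hall subgroups of $S$ is
$N_L(S)$-invariant. Let $t$ be the number of $N_{L_0}(S)$-invariant classes. The group
$N_L(S)/N_{L_0}(S)$ has order $1$ or $r$ and permutes these $t$ classes with exactly
one fixed point. Hence $t\equiv1\pmod r$.

Let $B$ be the image of $N_{L_0}(S)$ in $\Aut(S)$. Then $B/S$ is a $\pi$-group and
$t=|\mathscr X(B,S)|$. By Lemmas \ref{base}(2) and \ref{simple}(2),
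$t-1\in\{0,1,2,3,8\}$. No prime $r\ge5$ divides $1$, $2$, $3$ or $8$, so $t=1$. As $S$
was arbitrary, Lemma~\ref{product}(1) applied to $L_0$ yields
$|\mathscr X(L_0,N)|=1$. \qed

\end{document}
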